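\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Oe}{{\Omega_\ve}}
\newcommand{\dx}{\,dx}
\newcommand{\dz}{\,dz}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Higher Order Elliptic Equations with a Thin Inclusion]{A Short Proof of the Asymptotic Expansion for Higher Order Elliptic Equations with a Thin Inclusion}
\author{Claude}
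\date{Autonomous unpublished manuscript}
\keywords{Topological gradient, polarization tensor, thin strips, higher order equations, anisotropic rescaling}
\subjclass[2020]{Primary 35C20; Secondary 35J40, 35B25}

\begin{abstract}
In this paper, we give a short proof of the theorem of Aspri, Beretta, Scherzer and Muszkieta on the topological gradient of a higher order functional whose coefficient is modified in a thin strip, including the explicit form of the polarization tensor. We stretch the strip to unit size and take weak limits in $L^2(\R^2)$. The tensor is then determined by the fact that a square integrable function annihilated by a power of $\partial_2$ is zero. The only estimate needed for the perturbed solution is the energy inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we revisit the \emph{topological gradient} which Aspri, Beretta, Scherzer and Muszkieta \cite{ABSM} computed in order to locate the jumps of an image $f$ and of its derivatives, and which they applied to quantitative photoacoustic tomography. On a bounded planar domain $\Omega$, consider the functional
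\begin{equation}\label{eq:J}
\J(u;v):=\frac12\int_\Omega (u-f)^2\dx+\frac{\alpha}{2}\int_\Omega v\,|\nabla^m u|^2\dx,
\qquad u\in H^m_0(\Omega).
\end{equation}
Let $\Oe$ be a strip of half-length $\ve$ and half-width $\ve^2$, with center $y$ and direction $\tau$, and let $v_\ve$ be obtained from $v$ by lowering its value in $\Oe$ from $1$ to $\kappa$. The main result of \cite{ABSM} states that the corresponding minimizers $u$ and $u_\ve$ satisfy
\begin{equation}\label{eq:intro}
\J(u_\ve;v_\ve)=\J(u;v)+2\ve^3\alpha(\kappa-1)\,\M\nabla^m u(y)\cdot\nabla^m u(y)+o(\ve^3).
\end{equation}
Here the \emph{polarization tensor} $\M$ acts on symmetric tensors of order $m$, with eigenvalue $1/\kappa$ along $\tau^\perp\otimes\cdots\otimes\tau^\perp$ and eigenvalue $1$ on the orthogonal complement.

The case $m=1$ is due to Beretta, Grasmair, Muszkieta and Scherzer \cite{BGMS}. For second order problems, the tensor of a thin inclusion has been identified through regularity estimates which are uniform in the thickness, see \cite{BFV,BBFM}, and through the representation formula and variational bounds of Capdeboscq and Vogelius \cite{CV03,CV06}. A heuristic energy argument is given in \cite{Dap}. The proof in \cite{ABSM} for $m\ge2$ builds on \cite{CV06}. It estimates the lower order norms of $u_\ve-u$ by duality and interpolation, compares $u_\ve$ with auxiliary solutions by compensated compactness, and proves symmetry and two-sided bounds for $\M$. The eigenvalue $1$ is then obtained from Barton's regularity theory for rough coefficients \cite{Bar}, and the eigenvalue $1/\kappa$ from a minimum principle and a test function with two additional length scales.

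We replace all of these steps by one change of variables, $x=y+\ve z_1\tau+\ve^2z_2\tau^\perp$. In the variable $z$, the energy inequality says that the perturbations of $\nabla^m u$ and of the flux $v\nabla^m u$ are bounded in $L^2(\R^2)$. Equality of mixed derivatives forces the weak limits of the tangential components of the former to be independent of $z_2$. The equation forces the weak limit of the purely normal component of the latter to be a polynomial in $z_2$. Since these limits are square integrable on the whole plane, they vanish, and this gives $m+1$ linear relations which determine $\M$.

The ideas behind this argument have precedents. Rescaling the variation of the state is a known way to compute topological derivatives for diametrically small inclusions; see Sturm \cite{Stu}, who works with weak limits, and Gangl and Sturm \cite{GS}. There the scaling is isotropic and leads to a transmission problem in the whole space. Stretching the transverse variable is standard in the theory of thin plates \cite{CD}, and separating the tangential gradient from the normal flux is the classical treatment of laminates in homogenization, see \cite{Tar}. Our contribution is to observe that, when these devices are combined for the strip, no limit problem remains to be solved, whatever the order $m$. From \cite{ABSM} we keep the equation for $u_\ve-u$, its energy estimate and the identity \eqref{eq:identity}, all of which are proved again below.

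The paper is organized as follows. Section~\ref{sec:notation} fixes the setting. Section~\ref{sec:asymptotic} contains the rescaling argument. We apply it in Section~\ref{sec:tensor} to compute the tensor defined in \cite{ABSM}, and in Section~\ref{sec:gradient} to prove \eqref{eq:intro}.

\section{Notation and main assumptions}\label{sec:notation}

\subsection*{Tensors}
We write $\bm i=(i_1,\dots,i_m)\in\{1,2\}^m$ and denote by $S^m(\R^2)$ the space of symmetric tensors of order $m$, with scalar product $A\cdot E=\sum_{\bm i}A_{\bm i}E_{\bm i}$. For $A\in S^m(\R^2)$ and $0\le k\le m$, let $A^{(k)}$ be the common value of the entries of $A$ with exactly $k$ indices equal to $2$. Thus
\begin{equation}\label{eq:components}
A\cdot E=\sum_{k=0}^m\binom mk A^{(k)}E^{(k)},
\qquad
(\nabla^m w)^{(k)}=\partial_1^{m-k}\partial_2^k w .
\end{equation}
Given $\tau\in\mathbb S^1$, we set $\tau^\perp=(-\tau_2,\tau_1)$ and $N=\tau^\perp\otimes\cdots\otimes\tau^\perp\in S^m(\R^2)$, and we define
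\begin{equation}\label{eq:Mtau}
\M_\tau E:=E+\Big(\frac1\kappa-1\Big)(E\cdot N)\,N,\qquad E\in S^m(\R^2).
\end{equation}

\begin{assumption}[Domains]\label{ass:domains}
The set $\Omega\subset\R^2$ is open and bounded, $K$ is a closed subset of $\Omega$, $y\in\Omega\setminus K$ and $\tau\in\mathbb S^1$. The strip is
\[
\Oe:=\{x\in\R^2:\operatorname{dist}(x,\Sigma_\ve)<\ve^2\},
\qquad
\Sigma_\ve:=\{y+\rho\tau:|\rho|\le\ve\},
\]
so that $|\Oe|=\ve^3(4+\pi\ve)$. We fix a closed disc $B\subset\Omega\setminus K$ centered at $y$ and take $\ve\in(0,1)$ so small that $\Oe\subset B$.
\end{assumption}

\begin{assumption}[Functions]\label{ass:functions}
Let $m\ge1$, $\alpha>0$, $0<\kappa<1$ and $f\in L^\infty(\Omega)$. The coefficients are
\[
v:=\kappa\chi_K+\chi_{\Omega\setminus K},
\qquad
v_\ve:=v+(\kappa-1)\chi_\Oe .
\]
\end{assumption}

These assumptions cover the setting of \cite{ABSM}, where $\Omega$ is a Lipschitz domain and $\kappa<1/2$. Constants denoted by $C$ do not depend on $\ve$.

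\section{Asymptotic analysis}\label{sec:asymptotic}

By the Poincar\'e inequality $\norm{w}_{H^m(\Omega)}\le C\norm{\nabla^m w}_{L^2(\Omega)}$ in $H^m_0(\Omega)$ and the Lax--Milgram theorem, $\J(\cdot\,;v)$ and $\J(\cdot\,;v_\ve)$ have unique minimizers $u,u_\ve\in H^m_0(\Omega)$. They satisfy, for every $\varphi\in H^m_0(\Omega)$,
\begin{align}
\int_\Omega u\varphi\dx+\alpha\int_\Omega v\,\nabla^m u\cdot\nabla^m\varphi\dx&=\int_\Omega f\varphi\dx,\label{eq:u}\\
\int_\Omega u_\ve\varphi\dx+\alpha\int_\Omega v_\ve\nabla^m u_\ve\cdot\nabla^m\varphi\dx&=\int_\Omega f\varphi\dx.\label{eq:ue}
\end{align}
We first check that the point value $\nabla^m u(y)$ in \eqref{eq:intro} makes sense. This is our only use of elliptic regularity.

\begin{lemma}\label{le:regularity}
The field $\nabla^m u$ is continuous on $B$.
\end{lemma}

\begin{proof}
In the open set $\Omega\setminus K$ we have $\alpha(-\Delta)^m u=f-u$, and $f-u\in L^4(\Omega)$ because $H^1_0(\Omega)\subset L^4(\Omega)$. By interior regularity for constant coefficients, $\Delta^m u\in L^p_{\rm loc}$ with $1<p<\infty$ implies $u\in W^{2m,p}_{\rm loc}$, see \cite[Section 7.9]{Hor}. Hence $\nabla^m u\in W^{1,4}_{\rm loc}(\Omega\setminus K)$, and it is continuous by the Sobolev embedding in the plane.
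\end{proof}

\subsection{Stretching the strip}
In this subsection $y=0$ and $\tau=e_1$. Given a scalar or tensor field $g$ on a subset of $\R^2$, we extend it by zero and set
\[
\widetilde g(z):=g(\ve z_1,\ve^2z_2),
\qquad\text{so that}\qquad
\norm{\widetilde g}_{L^2(\R^2)}=\ve^{-3/2}\norm{g}_{L^2(\R^2)} .
\]

\begin{lemma}\label{le:strip}
Let $g_\ve\in L^2(\Omega)$. Assume that $\widetilde g_\ve$ is bounded in $L^2(\R^2)$ and that, for some integer $l\ge1$, $\partial_2^l\widetilde g_\ve\to0$ in $\mathcal D'(\R^2)$ as $\ve\to0$. Then
\[
\frac1{|\Oe|}\int_\Oe g_\ve\phi\dx\to0\qquad\text{for every }\phi\in C^0(B).
\]
\end{lemma}

\begin{proof}
Let $g\in L^2(\R^2)$ be the weak limit of $\widetilde g_\ve$ along a sequence $\ve\to0$. Then $\partial_2^lg=0$, so the Fourier transform $\widehat g\in L^2(\R^2)$ satisfies $\xi_2^l\,\widehat g(\xi)=0$ almost everywhere, and $g=0$. By weak compactness, the whole family $\widetilde g_\ve$ tends weakly to zero in $L^2(\R^2)$.

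The stretched strip $Q_\ve:=\{z:(\ve z_1,\ve^2z_2)\in\Oe\}$ contains the square $Q:=(-1,1)^2$, and $|Q_\ve\setminus Q|=\pi\ve$. Thus $\chi_{Q_\ve}\widetilde\phi\to\phi(0)\chi_Q$ strongly in $L^2(\R^2)$, and
\[
\frac1{|\Oe|}\int_\Oe g_\ve\phi\dx
=\frac1{4+\pi\ve}\int_{\R^2}\widetilde g_\ve\,\chi_{Q_\ve}\widetilde\phi\dz\to0 .\qedhere
\]
\end{proof}

\subsection{Asymptotics inside the strip}
The next statement applies both to $u_\ve-u$ and to the auxiliary functions which define $\M$.

\begin{proposition}\label{pr:main}
Let $\lambda\ge0$ and $G\in C^0(B;S^m(\R^2))$, and let $a_\ve:\Omega\to[\kappa,1]$ be measurable with $a_\ve=\kappa$ in $\Oe$. Suppose that $w_\ve\in H^m_0(\Omega)$ satisfies
\begin{equation}\label{eq:w}
\lambda\int_\Omega w_\ve\varphi\dx+\int_\Omega a_\ve\nabla^m w_\ve\cdot\nabla^m\varphi\dx
=(1-\kappa)\int_\Oe G\cdot\nabla^m\varphi\dx
\end{equation}
for all $\varphi\in H^m_0(\Omega)$. Then, for every $\phi\in C^0(B)$,
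\begin{equation}\label{eq:mean}
\lim_{\ve\to0}\frac1{|\Oe|}\int_\Oe(G+\nabla^m w_\ve)\,\phi\dx=\phi(y)\,\M_\tau G(y).
\end{equation}
\end{proposition}

\begin{proof}
The statement is invariant under translations and rotations, so we take $y=0$ and $\tau=e_1$. Set
\[
D_\ve:=\nabla^m w_\ve,
\qquad
F_\ve:=a_\ve D_\ve-(1-\kappa)\chi_\Oe G .
\]
The choice $\varphi=w_\ve$ in \eqref{eq:w} and the Cauchy--Schwarz inequality give
\[
\kappa\norm{D_\ve}_{L^2(\Omega)}\le\norm{G}_{L^2(\Oe)}\le C\ve^{3/2}.
\]
Together with the Poincar\'e inequality, this shows that $\widetilde D_\ve$, $\widetilde F_\ve$ and $\widetilde w_\ve$ are bounded in $L^2(\R^2)$.

\smallskip
\noindent\textit{Tangential components.}
Let $0\le k<m$. The extension of $w_\ve$ by zero belongs to $H^m(\R^2)$, hence $\partial_2D_\ve^{(k)}=\partial_1D_\ve^{(k+1)}$ in $\mathcal D'(\R^2)$ by \eqref{eq:components}. In the variable $z$ this reads
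\begin{equation}\label{eq:tangential}
\partial_2\widetilde D_\ve^{(k)}=\ve\,\partial_1\widetilde D_\ve^{(k+1)}\to0\qquad\text{in }\mathcal D'(\R^2).
\end{equation}

\smallskip
\noindent\textit{Normal component.}
Let $\psi\in C_0^\infty(\R^2)$. For small $\ve$, the function $\varphi(x)=\ve^{2m-3}\psi(x_1/\ve,x_2/\ve^2)$ belongs to $C_0^\infty(\Omega)$. Inserting it in \eqref{eq:w} and changing variables, we find
\[
\lambda\ve^{2m}\int_{\R^2}\widetilde w_\ve\psi\dz
+\sum_{k=0}^m\binom mk\ve^{m-k}\int_{\R^2}\widetilde F_\ve^{(k)}\,\partial_1^{m-k}\partial_2^k\psi\dz=0 .
\]
All the integrals are bounded, and each carries a positive power of $\ve$ except the one with $k=m$. Therefore
\begin{equation}\label{eq:normal}
\partial_2^m\widetilde F_\ve^{(m)}\to0\qquad\text{in }\mathcal D'(\R^2).
\end{equation}

\smallskip
\noindent\textit{Passage to the limit.}
Since $N=e_2\otimes\cdots\otimes e_2$ and $a_\ve=\kappa$ in $\Oe$, definition \eqref{eq:Mtau} gives, in $\Oe$,
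\[
(G+\nabla^m w_\ve-\M_\tau G)^{(k)}=
\begin{cases}
D_\ve^{(k)}&\text{if }k<m,\\[2pt]
\kappa^{-1}F_\ve^{(m)}&\text{if }k=m.
\end{cases}
\]
By \eqref{eq:tangential} and \eqref{eq:normal}, Lemma~\ref{le:strip} applies to each function on the right-hand side. Hence the mean of $(G+\nabla^m w_\ve-\M_\tau G)\phi$ over $\Oe$ tends to zero. The mean of $\phi\,\M_\tau G$ tends to $\phi(0)\M_\tau G(0)$ by continuity, and \eqref{eq:mean} follows.
\end{proof}

\section{Definition and spectral decomposition of the $2m$-order tensor}\label{sec:tensor}

We now show that the tensor introduced in \cite{ABSM} is $\M_\tau$.

\begin{definition}\label{de:M}
Let $V^{\bm i}(x):=x_{i_1}\cdots x_{i_m}/m!$ and $\gamma_\ve:=1+(\kappa-1)\chi_\Oe$. Let $V^{\bm i}_\ve\in V^{\bm i}+H^m_0(\Omega)$ be the unique solution of
\begin{equation}\label{eq:V}
\int_\Omega\gamma_\ve\nabla^mV^{\bm i}_\ve\cdot\nabla^m\varphi\dx=0\qquad\text{for all }\varphi\in H^m_0(\Omega).
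\end{equation}
The entries of the polarization tensor $\M$ are defined by
\begin{equation}\label{eq:defM}
\lim_{\ve\to0}\frac1{|\Oe|}\int_\Oe(\nabla^mV^{\bm i}_\ve)_{\bm j}\,\phi\dx=\M_{\bm i\bm j}\,\phi(y)
\qquad\text{for all }\phi\in C^0(\overline\Omega),
\end{equation}
and $(\M E)_{\bm i}:=\sum_{\bm j}\M_{\bm i\bm j}E_{\bm j}$.
\end{definition}

For $h=1,\dots,m+1$, let $E^h$ be the sum of all distinct tensor products of $m-h+1$ factors $\tau$ and $h-1$ factors $\tau^\perp$, normalized to have length one. These tensors form an orthonormal basis of $S^m(\R^2)$, and $E^{m+1}=N$.

\begin{theorem}\label{th:tensor}
The limit \eqref{eq:defM} exists, without passing to a subsequence, and
\begin{equation}\label{eq:spectral}
\M=\sum_{h=1}^mE^h\otimes E^h+\frac1\kappa\,E^{m+1}\otimes E^{m+1}.
\end{equation}
In particular, $\M E=\M_\tau E$ for all $E\in S^m(\R^2)$.
\end{theorem}

\begin{proof}
The tensor $G:=\nabla^mV^{\bm i}$ is the symmetrization of $e_{i_1}\otimes\cdots\otimes e_{i_m}$, so $G\cdot E=E_{\bm i}$ for every $E\in S^m(\R^2)$. As $G$ is constant, $\int_\Omega G\cdot\nabla^m\varphi\dx=0$ for $\varphi\in H^m_0(\Omega)$. By \eqref{eq:V}, the function $w_\ve:=V^{\bm i}_\ve-V^{\bm i}$ therefore satisfies \eqref{eq:w} with $\lambda=0$ and $a_\ve=\gamma_\ve$. Proposition~\ref{pr:main} shows that \eqref{eq:defM} holds with $\M_{\bm i\bm j}=(\M_\tau G)_{\bm j}$. Expanding $G=\sum_{h=1}^{m+1}E^h_{\bm i}E^h$, we obtain
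\[
\M_{\bm i\bm j}=\sum_{h=1}^mE^h_{\bm i}E^h_{\bm j}+\frac1\kappa E^{m+1}_{\bm i}E^{m+1}_{\bm j}.\qedhere
\]
\end{proof}

\begin{remark}
The full symmetry of $\M$ and the bounds $|E|^2\le\M E\cdot E\le\kappa^{-1}|E|^2$ on $S^m(\R^2)$, which are intermediate steps in \cite{ABSM}, can be read off from \eqref{eq:spectral}.
\end{remark}

\section{Topological gradient}\label{sec:gradient}

A second application of Proposition~\ref{pr:main} gives the expansion of the functional \eqref{eq:J}.

\begin{theorem}\label{th:gradient}
Under Assumptions~\ref{ass:domains} and~\ref{ass:functions}, the solutions of \eqref{eq:u} and \eqref{eq:ue} satisfy, as $\ve\to0$,
\[
\boxed{\;\J(u_\ve;v_\ve)=\J(u;v)+2\ve^3\alpha(\kappa-1)\,\M\nabla^m u(y)\cdot\nabla^m u(y)+o(\ve^3),\;}
\]
where $\M$ is the tensor \eqref{eq:spectral}.
\end{theorem}

\begin{proof}
Testing \eqref{eq:u} with $u$ and \eqref{eq:ue} with $u_\ve$, we get
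\[
\J(u;v)=\frac12\int_\Omega f(f-u)\dx,
\qquad
\J(u_\ve;v_\ve)=\frac12\int_\Omega f(f-u_\ve)\dx .
\]
Testing instead \eqref{eq:ue} with $u$ and \eqref{eq:u} with $u_\ve$, and subtracting, we deduce that
\begin{equation}\label{eq:identity}
\J(u_\ve;v_\ve)-\J(u;v)=\frac12\int_\Omega f(u-u_\ve)\dx
=\frac{\alpha(\kappa-1)}2\int_\Oe\nabla^m u_\ve\cdot\nabla^m u\dx .
\end{equation}
The difference of \eqref{eq:ue} and \eqref{eq:u}, divided by $\alpha$, is equation \eqref{eq:w} for $w_\ve:=u_\ve-u$, with $\lambda=1/\alpha$, $a_\ve=v_\ve$ and $G=\nabla^m u$. This field $G$ is continuous on $B$ by Lemma~\ref{le:regularity}. We take the entry $\bm j$ of \eqref{eq:mean} with $\phi=(\nabla^m u)_{\bm j}$ and sum over $\bm j$, which yields
\[
\frac1{|\Oe|}\int_\Oe\nabla^m u_\ve\cdot\nabla^m u\dx\to\M_\tau\nabla^m u(y)\cdot\nabla^m u(y).
\]
Since $|\Oe|=4\ve^3+\pi\ve^4$, the assertion follows from \eqref{eq:identity} and Theorem~\ref{th:tensor}.
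\end{proof}

\section*{Conclusion}
We have derived both the spectral decomposition and the topological expansion of \cite{ABSM} from the energy inequality and a weak limit in stretched variables. The argument also explains the two eigenvalues. On average over the strip, the derivatives of order $m$ with at least one tangential direction are asymptotically unchanged, which gives the eigenvalue $1$ with multiplicity $m$. The same is true of the purely normal component of the flux, which gives the eigenvalue $1/\kappa$.

\end{document}
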